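\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\SPH}{\widehat{\mathbb{C}}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Gromov hyperbolicity of plane domains]{A Euclidean characterization of Gromov hyperbolicity of plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Gromov hyperbolicity of an arbitrary plane domain, with its Poincar\'e or quasihyperbolic metric, by the finiteness of a number $M$ defined from Euclidean distances to the complementary components. The hyperbolicity constant satisfies $c^{-1}\log M\le 1+\delta\le cM^4\log M$. The lower bound has the exact order for every Denjoy domain, and the exponent $4$ is best possible. As consequences, we obtain a criterion for flute surfaces without any symmetry, and we show that hyperbolicity depends only on the bi-Lipschitz class of the complement.
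\end{abstract}

\maketitle

\section{Introduction.}

A geodesic metric space is hyperbolic in the sense of Gromov if its geodesic triangles are uniformly thin (see \cite{Gr}, \cite{GH}, \cite{BH}). The Poincar\'e metric of a plane domain has curvature $-1$, yet an infinitely connected domain may fail to be hyperbolic: $\CC\setminus\mathbb Z$ is an example. The problem considered here is to decide, by looking at a closed set $E$, whether the domain $\CC\setminus E$ is hyperbolic.

Explicit answers are known for Denjoy domains, that is, when $E\subset\RR$. Following \cite{APRT}, Portilla, Rodr\'{\i}guez and Tour\'{\i}s \cite[Theorem 3.2]{PRT} characterized the hyperbolic trains (the Denjoy domains whose intervals on $\RR$ form an increasing sequence) by the finiteness of a real expression in the lengths of certain closed geodesics. Conditions on the Euclidean size of the intervals appear in \cite{HLPRT}, and H\"ast\"o, Portilla, Rodr\'{\i}guez and Tour\'{\i}s \cite{HPRT} gave a characterization of hyperbolic Denjoy domains by Euclidean distances. These results depend on the symmetry of the domain.

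The characterizations available for general domains are of a different kind. Buckley and Herron \cite[Theorem B]{BuH} proved that the Poincar\'e and quasihyperbolic metrics are hyperbolic simultaneously. For the latter metric, hyperbolicity is equivalent to the Gehring--Hayman inequality together with the ball separation condition (Bonk, Heinonen and Koskela \cite{BHK}, Balogh and Buckley \cite{BB}), and even to ball separation alone (Guo, Huang and Wang \cite{GHW}). Karafyllia and Ntalampekos \cite{KN} showed that the hyperbolic domains are the conformal images of uniform circle domains. In order to apply these theorems one has to control either the geodesics of the domain or a conformal map defined on it.

Our main result, Theorem \ref{t:main}, is an explicit characterization for \emph{every} plane domain, in which neither geodesics nor conformal maps appear. A domain is hyperbolic if and only if there is a constant $M$ such that:
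\begin{enumerate}
\item[(i)] of any two complementary components at distance $r$, one has diameter at most $Mr$;
\item[(ii)] any continuum which stays within distance $r$ of the complement stays within distance $Mr$ of a \emph{single} complementary component.
\end{enumerate}
Condition (i) is the usual relative separation, which is known to hold in inner uniform domains \cite{KN}. Condition (ii) is a version, relative to the components, of uniform disconnectedness. When all the components are points, the qualitative statement follows from \cite[Theorems 1.11 and 1.13]{BHK} and MacManus' description \cite{Mac} of uniformly disconnected sets. The difficulty in general is that small components may accumulate on large ones of arbitrary shape.

The theorem also gives the estimate $c^{-1}\log M\le 1+\delta\le cM^4\log M$ for the hyperbolicity constant $\delta$. For Denjoy domains, and in particular for the trains of \cite{PRT}, Theorem \ref{t:denjoy} determines $1+\delta$ up to a universal factor and shows that the lower bound is attained. Theorem \ref{t:sharp} shows that the exponent $4$ cannot be lowered. We have not been able to decide whether the factor $\log M$ in the upper bound is needed. Corollary \ref{c:flute} deals with flute surfaces with arbitrary twists, and Corollary \ref{c:stab} with the stability of hyperbolicity.

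Section 2 recalls the classical facts that we use. The theorems are proved in Section 3, by means of lemmas which are postponed to Section 4.

\medskip

\noindent{\bf Notations.}
A \emph{plane domain} is a domain $\Om\subset\CC$ such that $E:=\CC\setminus\Om$ has at least two points, and $\SPH$ is the Riemann sphere. The symbols $\dist$ and $\diam$ and the open disks $D(z,r)$ are Euclidean, and
$$
\rho(z):=\dist(z,E),\qquad z\in\CC .
$$
Distances, diameters and open balls in the metric of $\Om$ are written $d_\Om$, $\diam_\Om$ and $B_\Om(p,t)$. Lengths refer to that metric unless we say otherwise. For a non-empty set $G$ with compact closure in $\Om$ we put
$$
\tau(G):=\frac{\diam G}{\inf_G\rho}\,.
$$
A continuum is a non-empty compact connected set. The letter $c$ stands for positive universal constants, not always the same; $c_0$ and $c_1$ are fixed universal constants.

\section{Background on Gromov spaces and plane domains.}

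\begin{definition}
A metric space $(S,d)$ is $\delta$-\emph{hyperbolic} if
\begin{equation}\label{e:four}
d(x,y)+d(z,o)\le\max\{d(x,z)+d(y,o),\ d(y,z)+d(x,o)\}+2\delta
\end{equation}
for all $x,y,z,o\in S$. We denote by $\delta(S)\in[0,\infty]$ the least such $\delta$, and we call $S$ \emph{hyperbolic} if $\delta(S)<\infty$. A geodesic triangle is $t$-\emph{thin} if each of its sides lies within distance $t$ of the union of the other two.
\end{definition}

Inequality \eqref{e:four} is the usual inequality for Gromov products, written out. A geodesic $\delta$-hyperbolic space has $c\delta$-thin triangles, and a geodesic space with $t$-thin triangles is $ct$-hyperbolic \cite[p.~41]{GH}. In the latter case, if a curve has length at most $L$, with $L\ge2$, then each point of a geodesic with the same endpoints is within distance $1+t\log_2L$ of the curve \cite[III.H.1.6]{BH}. The unit disk $\DD$, with the metric $2|dz|/(1-|z|^2)$, has $1$-thin triangles.

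Let $\lambda_\Om$ be the density of the Poincar\'e metric of $\Om$. It decreases when the domain increases, and $\lambda_\Om\le2/\rho$. If $\Om$ is simply connected, then $\lambda_\Om\ge1/(2\rho)$ by Koebe's theorem. The density of $\CC\setminus\{0,1\}$ tends to infinity at $0$ and $1$, so it has a lower bound $c_0>0$ for $|z|\le 1$. Therefore
\begin{equation}\label{e:two}
\lambda_\Om(z)\ge\frac{c_0}{|a-b|}\qquad\text{if } z\in\Om,\ a,b\in E \text{ and } |z-a|\le|a-b| .
\end{equation}

Throughout the paper $\Om$ carries the metric $\mu|dz|$, where either $\mu=\lambda_\Om$, or $\mu=2/\rho$ (the quasihyperbolic metric, multiplied by $2$). All statements hold for both choices. In either case $\lambda_\Om\le\mu\le2/\rho$, the space $\Om$ is geodesic, and its closed balls are compact.

\begin{definition}
The \emph{holes} of $\Om$ are the connected components of $\SPH\setminus\Om$. The hole containing $\infty$ is denoted by $K_\infty$. Distances to a hole $K$ are measured to its finite points, and $\rho_K(z):=\dist(z,K)$. By convention $\diam K_\infty=\infty$, and every distance to $K_\infty$ is infinite if $K_\infty=\{\infty\}$.
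\end{definition}

If $K$ is a hole, then $\Om_K:=\SPH\setminus K$ is a simply connected domain containing $\Om$. We also need two standard facts of plane topology. Any two holes are separated by a Jordan polygon contained in $\Om$ (see \cite[Chapter VI]{W}). If $A$ is a compact subset of an open set $O\subset\CC$, there is a cycle (a finite sum of closed polygons) in $O\setminus A$ with winding number $1$ on $A$ and $0$ outside $O$ (see \cite[Theorem 13.5]{Ru}). Winding numbers about $\infty$ are $0$.

\section{The main results.}

The best constants in conditions (i) and (ii) of the introduction are the following.

\begin{definition}
For a plane domain $\Om$ we define
$$
M_1(\Om):=\sup_{K\ne K'}\frac{\min\{\diam K,\diam K'\}}{\dist(K,K')}\,,
\qquad
M_2(\Om):=\sup_X\,\frac{\min_K\max_{z\in X}\rho_K(z)}{\max_{z\in X}\min_K\rho_K(z)}\,,
$$
where $K,K'$ run over the holes, and $X$ over the continua in $\CC$ which meet $\Om$. If there is only one hole, $M_1(\Om):=0$. We set $M(\Om):=\max\{2,M_1(\Om),M_2(\Om)\}$.
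\end{definition}

The denominator in $M_2$ is $\max_X\rho$. The minimum in the numerator is attained, because a Hausdorff limit of holes in $\SPH$ is contained in a hole. Thus, if $M=M(\Om)$ is finite,
\begin{equation}\label{e:owner}
\rho\le r\text{ on a continuum }X\subset\CC\quad\Longrightarrow\quad\rho_K\le Mr\text{ on }X\text{ for some hole }K .
\end{equation}
(This is trivial if $X$ misses $\Om$.)

\begin{theorem}\label{t:main}
A plane domain $\Om$ is hyperbolic if and only if $M:=M(\Om)<\infty$. More precisely, there is a universal constant $c$ such that
$$
c^{-1}\log M\le 1+\delta(\Om)\le c\,M^4\log M .
$$
\end{theorem}

\noindent{\bf Remarks.}

(1) There is no assumption on the number, shape or position of the holes. For trains, the condition $M<\infty$ is necessarily equivalent to the one in \cite[Theorem 3.2]{PRT}, but it uses the boundary of the domain instead of the lengths of geodesics.

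(2) Since $M$ does not depend on the choice of $\mu$, we get another proof of the equivalence in \cite[Theorem B]{BuH}. By \cite{KN}, the condition $M<\infty$ also characterizes the plane domains which are conformally equivalent to uniform circle domains.

(3) Neither half of the condition can be dropped. We have $M_1=0$ and $M_2=\infty$ for $\CC\setminus\mathbb Z$, while $M_2$ stays bounded and $M_1\to\infty$ for the annuli $1<|z|<1+\varepsilon$ as $\varepsilon\to0$.

\medskip

We divide the proof into two propositions.

\begin{proposition}\label{p:nec}
If $\Om$ is $\delta$-hyperbolic, then $M(\Om)\le e^{c(1+\delta)}$.
\end{proposition}

\begin{proof}
Put $t:=8\delta+14$.

Let $K\neq K'$ be holes, with $K$ bounded and $K'\ne\{\infty\}$, and let $a\in K$, $a'\in K'$ satisfy $|a-a'|=\dist(K,K')$. Lemma \ref{l:dehn} gives a closed curve $\gamma\subset\Om$ of length at most $t$ with different winding numbers about $K$ and $K'$. It meets the segment $[a,a']$. One of the two holes lies in a bounded component of $\CC\setminus\gamma$, so $\diam\gamma\ge\min\{\diam K,\diam K'\}$. Lemma \ref{l:lower}, applied to $K\cup[a,a']$ and $\gamma$, gives $M_1(\Om)\le e^{c_1t}$.

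We turn to $M_2$. Let $X\subset\CC$ be a continuum meeting $\Om$. After a dilation, $\max_X\rho=1$. Let $R_0:=e^{2c_1t}$, and let $\mathcal N$, $B_p$ and the integer $C\le e^{ct}$ be as in Lemma \ref{l:fill}. We put
$$
m:=200\,C,\qquad N:=2CN_0,\qquad R:=2NR_0,
$$
where $N_0\le e^{ct}$ is a positive integer, determined in step (3) below by $m$ and $t$. Then $R\le e^{ct}$. If $\diam X\le12R$, the hole nearest to a point of $X$ is within distance $12R+1$ of every point of $X$. So we assume $\diam X>12R$, and we look for a hole $K$ with $\rho_K\le4R$ on $X$.

\smallskip

(1) \emph{Patches.} Let $p\in\mathcal N$. If $B_p$ meets $X$, then $\diam B_p\le R_0$ by Lemma \ref{l:lower}, and we let $F_p$ be the component of $\SPH\setminus B_p$ containing $\infty$. Otherwise, we let $F_p$ be the component containing $X$. We call the open set $U_p:=\SPH\setminus F_p$ a \emph{patch}. In both cases
\begin{equation}\label{e:patch}
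B_p\subset U_p,\qquad \p U_p\subset\p B_p,\qquad \diam(U_p\cap X)\le R_0 .
\end{equation}

The set $F:=\bigcap_pF_p$ misses $\Om$, and it meets at most one hole. Indeed, by Lemma \ref{l:dehn} any two holes are separated by a closed curve lying in some $B_p$, whereas $F_p$ is connected and misses $B_p$. Hence it suffices to prove that $\overline D(z_0,4R)$ meets $F$ for every $z_0\in X$.

Suppose, on the contrary, that the patches cover $\overline D(z_0,4R)$ for some $z_0\in X$. For a subset $A$ of this disk, let $\nu(A)$ be the least number of patches needed to cover $A$. The function $|z-z_0|$ takes on $X$ every value in $[0,6R]$. By \eqref{e:patch} and the choice of $R$,
\begin{equation}\label{e:many}
\text{$N$ patches cover neither } X\cap\overline D(z_0,R) \text{ nor } X\setminus\overline D(z_0,4R).
\end{equation}

\smallskip

(2) \emph{If $\Delta\subset\overline D(z_0,4R)$ is a closed disk and $\nu(\p\Delta)\le N/C$, then $\nu(\Delta)\le N$.}

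Let $U_{p_1},\dots,U_{p_n}$ cover $\p\Delta$, with $n\le N/C$. The compact set $A:=\Delta\setminus\bigcup_iU_{p_i}$, which we may assume non-empty, lies in the interior $\Delta^\circ$. By \eqref{e:patch}, $\p A$ is contained in $B:=\bigcup_iB_\Om(p_i,t+1)$. Hence $O:=\Delta^\circ\cap(A\cup B)$ is open, and there is a cycle $\sigma$ in $O\setminus A\subset B$ with winding number $1$ on $A$ and $0$ outside $\Delta$.

Let $\mathcal Q\supset\{p_1,\dots,p_n\}$ be the set which Lemma \ref{l:fill} associates with $\sigma$. It has at most $N$ elements, so by \eqref{e:many} some $v\notin\Delta$ belongs to $F_q$ for all $q\in\mathcal Q$. If a point $u\in\Delta$ had the same property, then $u\in A$, and the winding numbers of $\sigma$ about $u$ and $v$ would be $1$ and $0$, contrary to Lemma \ref{l:fill}. Thus the patches $U_q$, $q\in\mathcal Q$, cover $\Delta$.

\smallskip

(3) \emph{If $\overline D(w,2h)\subset\overline D(z_0,4R)$ and $\nu(\overline D(w,2h))\le100N$, then $\nu(\overline D(w,h))\le N$.}

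Consider the circles $S_j:=\p D(w,(1+j/m)h)$, $1\le j\le m$. By (2), it is enough to find $j$ with $\nu(S_j)\le N/C$. We may therefore assume that no patch contains any of these circles.

If $U_p$ meets two of the circles, then so does $\p U_p$. Hence $\overline{B_p}$ contains a curve joining them, and this curve has a subcurve $\gamma\subset\overline D(w,2h)$ with $\diam\gamma\ge h/m$. By Lemma \ref{l:lower}, with both sets equal to $\gamma$, the curve $\gamma$ meets
$$
G:=\{z\in\overline D(w,2h):\ \rho(z)\ge h/(mR_0)\}.
$$
So $d_\Om(p,G)\le t$. Since $\tau(G)\le4mR_0$, Lemmas \ref{l:upper} and \ref{l:pack} bound the number of such points $p$ by $c(mR_0)^2e^{ct}$. We take for $N_0$ this bound, rounded up.

In a cover of $\overline D(w,2h)$ by at most $100N$ patches, each of the other patches meets at most one circle. So some $j$ satisfies
$$
\nu(S_j)\le \frac{100N}m+N_0=\frac NC\,.
$$

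\smallskip

(4) By \eqref{e:many}, $\nu(\overline D(z_0,R))>N$. A closed disk of radius $2h$ is covered by $100$ disks of radius $h/2$ with centers in it. Therefore (3) yields, inductively, points $w_0=z_0,w_1,w_2,\dots$ with
$$
|w_{k+1}-w_k|\le2^{1-k}R,\qquad \nu\big(\overline D(w_k,2^{-k}R)\big)>N .
$$
Step (3) applies at each stage because $|w_k-z_0|\le4R(1-2^{-k})$. These disks converge to a point of $\overline D(z_0,4R)$. That point lies in a patch, which is open and so contains the disks for large $k$. This is a contradiction.
\end{proof}

By a \emph{curvilinear triangle} we mean a rectifiable closed curve divided into three consecutive arcs $P_1,P_2,P_3$. A set is \emph{transversal} if it meets the three arcs.

\begin{proposition}\label{p:suf}
Assume that $M:=M(\Om)<\infty$, and let $L\ge2$. Every curvilinear triangle in $\Om$ of length at most $L$ has a transversal continuum $G\subset\Om$ with
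$$
\diam_\Om G\le c\,M^4\log L\qquad\text{and}\qquad \tau(G)\le(ML)^c .
$$
\end{proposition}

\begin{proof}
We may assume that the three arcs have no common point. Then the diameters of transversal subsets of $\CC$ have a positive lower bound. Put $\Lambda:=24M^2$, and call a bounded domain $V\subset\CC$ a \emph{cell} if
\begin{equation}\label{e:cell}
\diam V\le\Lambda\inf_{\p V}\rho .
\end{equation}
A cell may contain holes, but $\p V\subset\Om$ and $\tau(\p V)\le\Lambda$. If a compact set $Y\subset\CC$ contains no transversal continuum, we write $W(Y)$ for the unique transversal component of $\SPH\setminus Y$ (Lemma \ref{l:helly}). By uniqueness, $W(Y)$ decreases when $Y$ increases.

\smallskip

(1) \emph{Choice of a hole.} Suppose first that there are transversal cells, and let $d_0>0$ be the infimum of their diameters. Choose one of them, $V$, with $\diam V<2d_0$, and set
$$
r:=d_0/\Lambda,\qquad Y:=\{z\in\overline V:\ \rho(z)\ge r\}.
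$$
Then $\p V\subset Y$ and $\tau(Y)\le2\Lambda$. If $Y$ contains a transversal continuum, Lemma \ref{l:upper} finishes the proof. Otherwise, let $W:=W(Y)\subset W(\p V)=V$. We have $\rho<r$ in $W$ and $\rho\ge r$ on $\p W$. It follows that $\diam W\ge d_0$, since otherwise $W$ would be a transversal cell of diameter less than $d_0$.

By \eqref{e:owner} there is a hole $K$ with $\rho_K\le Mr$ on $\overline W$. Hence
$$
\diam K\ge d_0-2Mr>2M^2r\ge2M\rho_K(w),\qquad w\in W .
$$
For each $w\in W\setminus K$, Lemma \ref{l:cell}(1) gives a cell $V_w$ with
\begin{equation}\label{e:Vw}
D(w,\rho_K(w)/2)\subset V_w,\qquad \diam V_w\le6M\rho_K(w).
\end{equation}
As $6M^2r<d_0$, this cell is not transversal.

Suppose now that no cell is transversal. Then $K:=K_\infty$ is not a point, by Lemma \ref{l:cell}(2). We put $Y:=\emptyset$ and $W:=\SPH$, and we apply Lemma \ref{l:cell}(1) again.

In both cases we have a hole $K$ which is not a point, with this property: every $w\in W\setminus K$ satisfies $\rho_K(w)\le\frac14\diam K$ and has a non-transversal cell $V_w$ as in \eqref{e:Vw}.

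\smallskip

(2) \emph{Construction of $G$.} With its Poincar\'e metric, $\Om_K$ is isometric to $\DD$, and our triangle has length at most $L$ in $\Om_K$. Consider the geodesic triangle in $\Om_K$ with the same vertices. By thinness and connectedness, some point is within distance $1$ of its three sides. This point is within distance $c\log L$ of each $P_i$ (see Section 2). So there is a transversal curve $T\subset\Om_K$ whose length in $\Om_K$ is $\ell\le c\log L$. The curve $T$ may cross the other holes.

Divide $T$ into at most $c\log L$ arcs of length at most $1/10$ in $\Om_K$. In each arc which meets $W$, choose a point $w_j\in W$. Since $\frac14\log\frac32>\frac1{10}$, Lemma \ref{l:koebe} shows that the arc is contained in $V_j:=V_{w_j}$. Thus these cells cover $T\cap W$. Let
$$
Z':=\bigcup_j\p V_j,\qquad Z:=Y\cup Z'\subset\Om .
$$
Suppose that $Z$ contains no transversal continuum. Then $W(Z)\subset W$ meets $T$, by Lemma \ref{l:helly}, and so it meets some $V_j$. Being connected and disjoint from $\p V_j$, it is contained in $V_j$. This is impossible, because $V_j$ is not transversal. Hence $Z$ contains a transversal continuum $G$.

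\smallskip

(3) \emph{Estimates.} By Lemma \ref{l:upper}(1), $Z$ is covered by at most $c\Lambda^2\log L$ open sets of diameter less than $1$ in $\Om$. As $G$ is connected, $\diam_\Om G\le cM^4\log L$.

Number the points so that $h:=\rho_K(w_1)$ is the least of the $\rho_K(w_j)$. We have $|w_j-w_1|\le\frac32\diam K$, so Lemma \ref{l:koebe} with $R=|w_j-w_1|/6$ gives $|w_j-w_1|\le6e^{4\ell}h$. Then $\rho_K(w_j)\le7e^{4\ell}h$, and \eqref{e:Vw} gives $\diam Z'\le cMe^{4\ell}h$. By \eqref{e:cell} and \eqref{e:Vw}, $\rho\ge h/\Lambda$ on $Z'$. Hence $\tau(Z')\le(ML)^c$. Finally, either $G\subset Y$, or $G\subset Z'$, or $Y$ meets $Z'$. Using Lemma \ref{l:upper}(3) in the last case, we obtain $\tau(G)\le(ML)^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The first inequality is Proposition \ref{p:nec}. Assume that $M<\infty$, consider a geodesic triangle in $\Om$, and let $t$ be the least number for which it is $t$-thin. Lemma \ref{l:thin} and Proposition \ref{p:suf} give $t\le cM^4\log(2+30t)$. This implies $t\le cM^4\log M$, and the second inequality follows.
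\end{proof}

For Denjoy domains the hyperbolicity constant is given, up to a universal factor, by a real variable formula. As mentioned in the introduction, a Euclidean criterion for these domains was obtained in \cite{HPRT}; the point of the next theorem is the two-sided estimate.

\begin{theorem}\label{t:denjoy}
Let $\Om$ be a plane domain with $E\subset\RR$. Let $I_n$ be the components of $\Om\cap\RR$, with Euclidean lengths $|I_n|\le\infty$, and define
$$
Q:=\sup_n\ \sup_{0<h<\diam(\Om\cap\RR)}\ \inf_m\ \frac{h+\dist(I_n,I_m)}{\min\{h,|I_m|\}}\ \ge1 .
$$
Then $Q/3\le M(\Om)\le cQ^2$, and
$$
c^{-1}\log(2Q)\le1+\delta(\Om)\le c\log(2Q).
$$
In particular, $1+\delta(\Om)$ is comparable to $\log M(\Om)$.
\end{theorem}

\begin{proof}
Write $M=M(\Om)$. By Lemma \ref{l:upper}(2), the continuum in Proposition \ref{p:suf} now satisfies $\diam_\Om G\le c\log(ML)$. So in the last proof we get $t\le c\log(M(2+30t))$, whence $\delta(\Om)\le c\log M$. In view of Proposition \ref{p:nec}, it remains to compare $M$ and $Q$. The holes are closed arcs or points of the circle $\RR\cup\{\infty\}$.

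\smallskip

(1) Assume that $M<\infty$. Let $x\in I_n$, $0<h<\diam(\Om\cap\RR)$, $X:=[x-h/4,x+h/4]$ and $r:=\max_X\rho$. If $Mr<h/4$, then by \eqref{e:owner} some hole contains points $u<x<v$ with $v-u<h$. This hole contains $\RR\setminus(u,v)$, contrary to the choice of $h$. So $r\ge h/(4M)$, and $X$ meets an interval $I_m$ with $|I_m|\ge h/(2M)$. Hence $Q\le3M$.

\smallskip

(2) Assume from now on that $Q<\infty$, and put $q:=2Q$. Taking $h=qs$ in the definition of $Q$, we see that for each $n$ and each $0<s<\diam(\Om\cap\RR)/q$ there is $m$ with
\begin{equation}\label{e:gap}
|I_m|\ge s,\qquad \dist(I_n,I_m)\le q^2s .
\end{equation}

Consider two holes whose nearest points are $a<a'$, and whose smaller diameter is $b>0$. Put $r:=a'-a$. The holes contain $[a-b,a]$ and $[a',a'+b]$, respectively. Since they are distinct, there is an interval $I_n\subset(a,a')$, and another one outside $[a-b,a'+b]$. So $\diam(\Om\cap\RR)>b$. If $b>2qr$, apply \eqref{e:gap} with $s=2r$. The interval $I_m$ does not fit in $(a,a')$, and hence $b\le\dist(I_n,I_m)\le2q^2r$. Thus $M_1\le2q^2$.

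\smallskip

(3) Let $X$ be a continuum with $r:=\max_X\rho>0$, and let $[\alpha,\beta]$ be its orthogonal projection on $\RR$. Then $\rho\le r$ on $[\alpha,\beta]$, and each point of $X$ is within distance $r$ of its projection. Put $R:=(3q^2+5)r$. It suffices to find a hole within distance $2R+r$ of every point of $[\alpha,\beta]$.

If $\diam(\Om\cap\RR)\le3qr$, take $K_\infty$. If $\beta-\alpha\le2R$, take the hole nearest to $\alpha$. In the remaining case, suppose that a point $x\in[\alpha+R,\beta-R]$ belongs to some $I_n$. Either $|I_n|\ge3r$, or \eqref{e:gap} gives an interval $I_m$ with $|I_m|\ge3r$ and $\dist(x,I_m)\le3r+3q^2r$. Either way, $\rho\ge3r/2$ at some point of $[x-R,x+R]\subset[\alpha,\beta]$, which is false. So $[\alpha+R,\beta-R]$ lies in a hole, and we take that hole. Thus $M_2\le cq^2$.
\end{proof}

Without symmetry, the hyperbolicity constant can be much larger.

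\begin{theorem}\label{t:sharp}
For every integer $n\ge3$ there is a finitely connected plane domain $\Om_n$ with $M(\Om_n)\le9n$ and $1+\delta(\Om_n)\ge c^{-1}n^4$. Hence the exponent $4$ in Theorem \ref{t:main} is best possible.
\end{theorem}

\begin{proof}
We identify $\CC$ with $\RR^2$ and start with two interlocking combs,
$$
\begin{aligned}
A&:=\big(\RR^2\setminus((-1,n+1)\times(0,2n))\big)\cup\bigcup_{j=1}^{n-1}\big([1,n+1]\times\{2j\}\big),\\
A'&:=\big(\{0\}\times[1,2n-1]\big)\cup\bigcup_{j=1}^{n}\big([0,n]\times\{2j-1\}\big).
\end{aligned}
$$
Each of the $2n(n-1)$ squares $[i,i+1]\times[j,j+1]$, with $1\le i<n$ and $0\le j<2n$, has one horizontal side in $A$ and the other in $A'$. For $0\le k\le n$ let $x_k:=\frac14+\frac k{2n}$, and consider in $[0,1]^2$ the sets
$$
\begin{aligned}
H&:=\big([\tfrac14,\tfrac34]\times\{\tfrac12\}\big)\cup\bigcup_{k\text{ even}}\big(\{x_k\}\times[\tfrac16,\tfrac56]\big),\\
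H'&:=\bigcup_{k\text{ odd}}\{x_k\}\times\big([0,\tfrac13]\cup[\tfrac23,1]\big).
\end{aligned}
$$
Let $\Om_n$ be the plane with $A$, $A'$ and a translate of $H\cup H'$ in each of those squares removed. The components of $\SPH\setminus\Om_n$ are $K_\infty\supset A$, a component $K'\supset A'$, and the translates of $H$. None of them separates the sphere, so $\Om_n$ is a domain.

We have $\diam K'\le3n$, $\dist(K',K_\infty)\ge1/3$ and $\diam H\le1$, and any two holes are at distance at least $1/(2n)$. Hence $M_1\le9n$. Let $X$ be a continuum and $r=\max_X\rho$. If $r<1/(4n)$, the closed $r$-neighborhoods of the holes are disjoint, and $X$ lies in one of them. Otherwise $\rho_{K_\infty}\le2\le8nr$ on $X$. Hence $M_2\le8n$.

By Lemma \ref{l:dehn}, some closed curve $\gamma\subset\Om_n$ of length at most $8\delta(\Om_n)+4$ has different winding numbers about $K'$ and $K_\infty$. Fix one of the squares and translate it to $[0,1]^2$. The winding number about $H$ differs from the one about one of the horizontal sides, say the lower side. Then $\gamma$ meets $(x_k,x_{k+1})\times\{y\}$ for all $0\le k<n$ and $\frac16<y<\frac13$. So it has Euclidean length at least $1/6$ in each of the $n$ rectangles $(x_k,x_{k+1})\times(\frac16,\frac13)$.

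In these rectangles $\mu\ge2c_0n$, by \eqref{e:two} applied to two points of the adjacent vertical segment of $H$ at distance $1/(2n)$ from each other. Adding over all rectangles and squares,
$$
8\delta(\Om_n)+4\ge2n(n-1)\cdot n\cdot\frac{c_0n}3\,. \qedhere
$$
\end{proof}

Consider now a flute surface all of whose isolated ends are punctures, with arbitrary twist parameters. Filling in the punctures gives a simply connected surface, so the following result applies to it.

\begin{corollary}\label{c:flute}
Let $\Om_0\subset\CC$ be a simply connected domain, possibly $\CC$, and let $S\subset\Om_0$ be a set without accumulation points in $\Om_0$ such that $\Om=\Om_0\setminus S$ is a plane domain. Then $\Om$ is hyperbolic if and only if there is a constant $C$ such that
$$
\min\big\{|z_n-z_0|,\ \dist(z_0,\CC\setminus\Om_0)\big\}\le C\max_{1\le j\le n}|z_j-z_{j-1}|
$$
for all $n\ge1$ and $z_0,\dots,z_n\in S$.
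\end{corollary}

\begin{proof}
The holes are $K_\infty=\SPH\setminus\Om_0$ and the points of $S$, so $M_1=0$. If $M<\infty$, then \eqref{e:owner}, applied to the polygonal line with vertices $z_j$, gives the inequality with $C=2M$.

Conversely, assume the inequality, and let $X$ be a continuum with $r=\max_X\rho>0$. Suppose that $\rho_{K_\infty}(x)>(3C+4)r$ for some $x\in X$. If $X$ is not contained in $\overline D(x,(3C+2)r)$, choose points $x_0=x,x_1,\dots,x_n$ in $X$, with steps at most $r$, such that $x_n$ is the first one outside this disk. Each $x_j$ has $\rho_{K_\infty}(x_j)>r$, so it is within distance $r$ of some $z_j\in S$. The steps of $z_0,\dots,z_n$ are at most $3r$, while both terms in the minimum exceed $3Cr$, a contradiction. So $X$ is contained in the disk, and lies within distance $(3C+3)r$ of a point of $S$. Hence $M_2\le3C+4$.
\end{proof}

We finish this section with a result on stability. The map in the statement is not required to extend to the plane, and no map between the two domains is given.

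\begin{corollary}\label{c:stab}
Let $\Om$, $\Om'$ be plane domains, and let $f:\CC\setminus\Om\to\CC\setminus\Om'$ be a $b$-bi-Lipschitz bijection for the Euclidean distance. Then $M(\Om)\le4b^2M(\Om')$. Consequently, $\Om$ is hyperbolic if and only if $\Om'$ is, and $\delta(\Om)$ is bounded in terms of $b$ and $\delta(\Om')$.
\end{corollary}

\begin{proof}
Setting $f(\infty)=\infty$ we get a homeomorphism, which maps holes onto holes. Clearly $M_1(\Om)\le b^2M_1(\Om')$.

Let $\rho\le r$ on a continuum $X$, with $r>0$. Choose a finite sequence $x_j\in X$, with steps at most $r$, which passes within distance $r$ of every point of $X$. Choose $z_j\in\CC\setminus\Om$ with $|z_j-x_j|\le r$. The polygonal line with vertices $f(z_j)$ stays within distance $3br$ of $\CC\setminus\Om'$. By \eqref{e:owner} it stays within distance $3bM(\Om')r$ of a hole $f(K)$. Then $\rho_K\le(3b^2M(\Om')+2)r\le 4b^2M(\Om')r$ on $X$.
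\end{proof}

\section{Technical lemmas.}

This section contains the lemmas used above; their proofs do not depend on the results of Section 3. The first four compare the metric of a domain with the Euclidean metric.

\begin{lemma}\label{l:lower}
There is a universal constant $c_1$ with the following property. Let $X\subset\CC$ be a continuum with $\rho\le r$ on $X$, and let $G\subset\Om$ meet $X$ and satisfy $\diam_\Om G\le t$, with $t\ge1$. Then
$$
\min\{\diam X,\diam G\}\le e^{c_1t}r .
$$
\end{lemma}

\begin{proof}
Denote the minimum by $12R$. We may assume that $R\ge r$. Fix $z_0\in X\cap G$. Given $z\in\Om$ with $|z-z_0|\le R$, put $s:=r+|z-z_0|$. Since $3s\le\frac12\diam X$, there is $x\in X$ with $|x-z_0|=3s$. Take $a,b\in E$ with $|a-z_0|\le r$ and $|b-x|\le r$. Then $|z-a|\le s\le|a-b|\le5s$, and \eqref{e:two} gives $\mu(z)\ge c_0/(5s)$. As $G$ has a point outside $D(z_0,R)$,
$$
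t\ge\frac{c_0}5\int_0^R\frac{du}{r+u}\ge\frac{c_0}5\log\frac Rr\,. \qedhere
$$
\end{proof}

\begin{lemma}\label{l:upper}
Let $G,G'$ be non-empty sets with compact closure in $\Om$, and let $\tau(G)\le\Lambda$, with $\Lambda\ge2$.
\begin{enumerate}
\item[$(1)$] $G$ is covered by at most $c\Lambda^2$ open sets of diameter less than $1$ in $\Om$. Hence $\diam_\Om G\le c\Lambda^2$ if $G$ is connected.
\item[$(2)$] If $E\subset\RR$ and $G$ is connected, then $\diam_\Om G\le c\log\Lambda$.
\item[$(3)$] If $G$ meets $G'$, then $1+\tau(G\cup G')\le(1+\tau(G))(1+\tau(G'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r:=\inf_G\rho$. For (1), cover $G$ by at most $c\Lambda^2$ disks of radius $r/8$ with centers in $G$. In each of them $\mu\le16/(7r)$.

For (2), let $z\in G$ with $\Im z\ge0$. Since $\rho(z+iu)\ge\max\{r,u\}$ for $u\ge0$, the segment from $z$ to $z+i\Lambda r$ has length at most $2+2\log\Lambda$. The upper ends of two such segments are joined by a segment of length at most $2$. The lower half-plane is symmetric, and if $G$ meets both half-planes then it meets $\RR$.

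For (3), we may assume by symmetry that $r\le r':=\inf_{G'}\rho$. Then $r'\le r(1+\tau(G))$ and $\diam(G\cup G')\le r\tau(G)+r'\tau(G')$.
\end{proof}

\begin{lemma}\label{l:pack}
A ball of radius $t\ge1$ in $\Om$ contains at most $e^{ct}$ points with mutual distances at least $1$.
\end{lemma}

\begin{proof}
Every closed ball of radius $1$ is covered by a universal number $n_0$ of closed balls of radius $1/3$. For the Poincar\'e metric this follows by projection from $\DD$. For $\mu=2/\rho$ we have $d_\Om(z,w)\ge2\log(1+|z-w|/\rho(z))$, so the ball with center $z$ lies in $D(z,2\rho(z)/3)$, where $\mu\le6/\rho(z)$.

Since $\Om$ is geodesic, induction shows that a ball of radius $(1+2k)/3$ is covered by $n_0^k$ closed balls of radius $1/3$. Each of these contains at most one of the given points.
\end{proof}

\begin{lemma}\label{l:koebe}
Let $K$ be a hole which is not a point, let $w\in\CC\setminus K$, and assume that $\rho_K(w)$ and $R$ are at most $\frac14\diam K$. Then every curve in $\Om_K$ which starts at $w$ and leaves $D(w,R)$ has Poincar\'e length in $\Om_K$ at least $\frac14\log(1+R/\rho_K(w))$.
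\end{lemma}

\begin{proof}
Since $\rho_K(z)\le\rho_K(w)+|z-w|$, it suffices to show that $\lambda_{\Om_K}(z)\ge1/(4\rho_K(z))$ when $0<\rho_K(z)\le\frac12\diam K$. If $K=K_\infty$, this follows directly from Koebe's theorem. Otherwise, choose $a,b\in K$ with $|z-a|=\rho_K(z)$ and $|a-b|\ge\frac12\diam K$, so that $|z-b|\le2|a-b|$. The map $\varphi(\zeta)=1/(\zeta-b)$ sends $\Om_K$ to a simply connected plane domain which omits $\varphi(a)$. Hence
$$
\lambda_{\Om_K}(z)\ge\frac{|\varphi'(z)|}{2|\varphi(z)-\varphi(a)|}=\frac{|a-b|}{2|z-a||z-b|}\ge\frac1{4\rho_K(z)}\,. \qedhere
$$
\end{proof}

The next lemma is the linear isoperimetric inequality of hyperbolic spaces, with the usual proof by shortening (see \cite{Gr}, \cite[III.H.2]{BH}). We include it because we need the constants.

\begin{lemma}\label{l:dehn}
Let $\Om$ be $\delta$-hyperbolic. Every closed curve in $\Om$ of finite length $L$ is, as a chain, the sum of at most $L+1$ closed curves in $\Om$ of length at most $8\delta+4$. In particular, given two holes, some closed curve in $\Om$ of length at most $8\delta+4$ has different winding numbers about them.
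\end{lemma}

\begin{proof}
Put $s:=2\delta+1$ and suppose that $L>4s$. Fix $o\in\Om$, and let $z$ be a point of the curve farthest from $o$. Let $x,y$ be the ends of the subarc of length $2s$ with midpoint $z$. By \eqref{e:four}, $d_\Om(x,y)\le s+2\delta=2s-1$. Replacing the subarc by a geodesic, we write the curve as the sum of a closed curve of length at most $4s$ and one of length at most $L-1$. The first statement follows by induction. For the second, apply it to a Jordan polygon which separates the two holes.
\end{proof}

\begin{lemma}\label{l:fill}
Let $\Om$ be $\delta$-hyperbolic and $t:=8\delta+14$. Let $\mathcal N\subset\Om$ be a maximal set of points with mutual distances at least $1$, and put $B_p:=B_\Om(p,t)$. There is a positive integer $C\le e^{ct}$ with the following property.

If $p_1,\dots,p_n\in\mathcal N$ and $\sigma$ is a cycle in $\bigcup_iB_\Om(p_i,t+1)$, then there is a set $\mathcal Q\subset\mathcal N$, containing the $p_i$ and with at most $Cn$ elements, such that the winding numbers of $\sigma$ about $u$ and $v$ have the same parity whenever $u$ and $v$ lie in the same component of $\SPH\setminus B_q$ for every $q\in\mathcal Q$.
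\end{lemma}

\begin{proof}
Let $\mathcal Q_0:=\mathcal N\cap\bigcup_iB_\Om(p_i,t+2)$. Form a graph with vertex set $\mathcal Q_0$ by fixing a geodesic between any two vertices at distance at most $3$. By Lemma \ref{l:pack}, this graph has at most $e^{ct}n$ vertices and edges.

Divide $\sigma$ into arcs of length at most $1$, and join each division point to a vertex by a geodesic of length less than $1$. In this way $\sigma$ becomes the sum of an integral cycle $\zeta$ of the graph and of closed curves of length at most $6$, each passing through a point $q\in\mathcal Q_0$ and so contained in $B_q$.

At each vertex there is an even number of edges with odd coefficient in $\zeta$. Hence $\zeta=\zeta_1+2\zeta_2$, where $\zeta_2$ is an integral cycle of the graph and $\zeta_1$ is a sum of closed paths which together use each edge at most once. By Lemma \ref{l:dehn}, $\zeta_1$ is a sum of at most $e^{ct}n$ closed curves of length at most $8\delta+4$. Each of them lies in some $B_q$ with $q\in\mathcal N$. We obtain $\mathcal Q$ by adding these points $q$ to $\mathcal Q_0$.

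All the curves involved lie in $\bigcup_{q\in\mathcal Q}B_q$. For $u,v$ as in the statement, a closed curve in one of these balls has the same winding number about $u$ and $v$, and the winding numbers of $2\zeta_2$ are even.
\end{proof}

We now construct the cells, defined by \eqref{e:cell} with $\Lambda=24M^2$.

\begin{lemma}\label{l:cell}
Assume that $M:=M(\Om)<\infty$.
\begin{enumerate}
\item[$(1)$] Let $K$ be a hole, $w\in\CC\setminus K$ and $h:=\rho_K(w)$. If $2Mh<\diam K$, there is a cell $V\supset D(w,h/2)$ with $\diam V\le6Mh$.
\item[$(2)$] If $K_\infty=\{\infty\}$, every bounded set is contained in a cell.
\end{enumerate}
\end{lemma}

\begin{proof}
We show first that a cell as in (1) exists for any $w\in\CC$ and $h>0$ such that
\begin{equation}\label{e:small}
\text{every hole $K'$ with $\rho_{K'}(w)<h$ has }\diam K'\le2Mh .
\end{equation}
Let $s:=h/(4M)$, and let $V$ be the component containing $w$ of the open set $D(w,h/2)\cup\{\rho<s\}$. Any $z\in V\setminus\overline D(w,h/2)$ is joined to $\p D(w,h/2)$ by a curve on which $\rho<s$. By \eqref{e:owner}, some hole $K'$ is within distance $h/4$ of both ends of this curve. Then $\rho_{K'}(w)\le3h/4$, and \eqref{e:small} gives
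$$
|z-w|\le\tfrac14h+2Mh+\tfrac34h\le3Mh .
$$
Hence $\diam V\le6Mh=\Lambda s$. Since $\rho\ge s$ on $\p V$, the set $V$ is a cell.

In case (1), a hole $K'$ with $\rho_{K'}(w)<h$ is different from $K$, and $\dist(K,K')<2h$. So \eqref{e:small} follows from $M_1\le M$.

In case (2), take $w=0$. Condition \eqref{e:small} fails exactly when $h$ belongs to one of the bounded open intervals $\{h:\ \rho_{K'}(0)<h<\diam K'/(2M)\}$, with $K'\ne K_\infty$. These intervals are pairwise disjoint because $M_1\le M$, so they cannot cover a half-line. Hence \eqref{e:small} holds for arbitrarily large $h$.
\end{proof}

The following topological lemma adapts the way in which a bramble selects one side of each small separation of a graph (Seymour and Thomas \cite{ST}).

\begin{lemma}\label{l:helly}
Fix a curvilinear triangle, and let $Y\subset\CC$ be a compact set which contains no transversal continuum. Then exactly one component of $\SPH\setminus Y$ is transversal, and it meets every transversal continuum in $\SPH$.
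\end{lemma}

\begin{proof}
We may assume that $Y\ne\emptyset$. A Hausdorff limit of transversal continua is a transversal continuum. Hence $Y$ has a compact neighborhood $Y'$, bounded by finitely many disjoint Jordan polygons, which contains no transversal continuum.

These polygons divide the sphere into regions, whose closures are the vertices of a tree; the edges of the tree are the polygons. The closed regions which meet the arc $P_i$ form a subtree. The three subtrees intersect pairwise, so they have a common vertex $A$. Being transversal, $A$ is not contained in $Y'$. So it is the closure of a component of $\SPH\setminus Y'$, and it lies in a component $W$ of $\SPH\setminus Y$, which is transversal.

Suppose that a transversal continuum $T$ misses $A$. Then one of the polygons bounding $A$ separates $T$ from the interior of $A$. Each $P_i$ meets $T$ and $A$, so it meets this polygon, contrary to the choice of $Y'$. Thus $W$ meets every transversal continuum. Uniqueness follows, since every transversal domain contains a transversal continuum.
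\end{proof}

The last lemma is a quantitative form of the known principle that a space is hyperbolic when its triangles have transversal sets which are small compared with their length (compare \cite{Gr}). As in \cite[III.H.2.9]{BH}, we cut down a triangle around its thickest point.

\begin{lemma}\label{l:thin}
Let $t>0$ be the least number for which a given geodesic triangle, in a geodesic metric space, is $t$-thin. Then there is a curvilinear triangle of length at most $30t$ all of whose transversal sets have diameter at least $t/4$.
\end{lemma}

\begin{proof}
Name the vertices $a,b,o$ so that some $z\in[a,b]$ is at distance $t$ from $\Sigma:=[a,o]\cup[o,b]$. If $d(a,z)\le2t$, put $x:=x':=a$. Otherwise, let $x\in[a,z]$ be at distance $2t$ from $z$, and choose $x'\in\Sigma$ with $d(x,x')\le t$. Define $y\in[z,b]$ and $y'\in\Sigma$ in the same way. The geodesics $[x,x']$ and $[y,y']$ are at distance at least $t$ from $z$, and $d(z,x'),d(z,y')\le3t$.

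We claim that $x'$ and $y'$ are joined by a curve of length at most $24t$, at distance at least $t/2$ from $z$. This is clear if both lie in $[a,o]$ or both lie in $[o,b]$. Otherwise, call them $p\in[a,o]$ and $q\in[o,b]$, in the appropriate order. Let $u\in[p,o]$ satisfy $d(p,u)=\min\{8t,d(p,o)\}$.

Suppose that $d(u,[o,b])>t$. Then $d(p,u)=8t$, and $d(u,u')\le t$ for some $u'\in[a,b]$. We have $d(a,u')\ge d(a,p)+7t\ge d(a,z)+4t$, so $d(u',b)\le d(z,b)-4t$. Also $d(o,u)=d(o,p)-8t\le d(o,z)-5t$. Hence
$$
d(o,b)\le d(o,z)+d(z,b)-8t .
$$
This contradicts $d(o,b)=d(o,q)+d(q,b)\ge d(o,z)+d(z,b)-6t$.

So there is $v\in[o,b]$ with $d(u,v)\le t$. Go from $p$ to $u$ along $[a,o]$, then along $[u,v]$, and then to $q$ along $[o,b]$. The length is at most $8t+t+15t$. The geodesic $[u,v]$ has its ends in $\Sigma$, so it is at distance at least $t/2$ from $z$. This proves the claim.

We obtain a curve $\beta$ from $y$ to $x$, of length at most $26t$, with $d(z,\beta)\ge t/2$. The triangle formed by $[x,z]$, $[z,y]$ and $\beta$ has length at most $30t$. If $p_1,p_2,p_3$ belong to these three arcs, respectively, then
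$$
t/2\le d(z,p_3)\le d(z,p_1)+d(p_1,p_3)\le d(p_1,p_2)+d(p_1,p_3). \qedhere
$$
\end{proof}

\end{document}
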